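\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\aset}{\mathcal{A}}
\newcommand{\sylv}{{\mathsf{sylv}}}
\newcommand{\sylvh}{{\mathsf{sylv}^{\#}}}
\newcommand{\baxt}{{\mathsf{baxt}}}
\newcommand{\M}{{\mathsf{M}}}
\newcommand{\psymb}{\mathrm{P}}
\newcommand{\basis}{\mathcal{B}}
\newcommand{\V}{\mathbf{V}}

\begin{document}

\title[Identities in the sylvester and Baxter monoids]{Identities and bases in
the sylvester and Baxter monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cain, Malheiro and Ribeiro embedded the sylvester, \#-sylvester and Baxter
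monoids into direct powers of the corresponding monoids of rank $2$, described
their identities, and found finite bases and the axiomatic ranks of their
varieties. We give a short, self-contained proof of these results, for the three
families at once. It rests on two observations. A binary search tree is encoded
by counts attached to intervals of the alphabet, because the tree and the counts
follow the same recursion. In an identity, the contents on either side of a first
or last occurrence of a variable fix its position, and fix the intervening
factors up to rearrangement.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

To understand the identities of a monoid, one wants a test for whether a given
identity holds and, if possible, a finite list of identities from which the
others follow (see \cite{Vol01}). Both problems have been studied for monoids
that, like the plactic monoid, are defined by an insertion algorithm. Among these
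are the sylvester and \#-sylvester monoids \cite{HNT05,Gir12}, whose elements are
binary search trees, and the Baxter monoid \cite{Gir12}, whose elements are pairs
of such trees.

The shortest identities of these monoids were found by Cain and Malheiro
\cite{CM18}. Both problems were then solved by Cain, Malheiro and Ribeiro
\cite{CMR23}, following their work on the hypoplactic monoid \cite{CMR22}. They
proved that, in each of the three families, every monoid of rank at least $2$
embeds into a direct power of the monoid of rank $2$; that the identities are
described by counting letters before first occurrences, after last occurrences,
or both; that there is a basis of one or two identities; and that the axiomatic
rank is $4$ or $6$. Han and Zhang \cite{HZ21} independently obtained the
description and the bases. Cain, Johnson, Kambites and Malheiro \cite{CJKM22}
obtained the bases in their study of faithful representations by triangular
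matrices. Aird and Ribeiro \cite{AR23} collect these results and study the
lattices that the varieties generate.

This paper proves the four statements of \cite{CMR23} just listed, in finite and
infinite rank, directly from the insertion algorithms. They are
Theorems~\ref{theorem:embedding}, \ref{theorem:identities}
and~\ref{theorem:rank}. The results are not new. The proof is simpler in two
places.

The first is the test for equality of trees. In \cite[Subsection~2.2]{CMR23} this
is given by \emph{precedences}, and is proved through three lemmata on the
placement of nodes and a case analysis at the first level where two trees differ.
We extend the index of a precedence to a count defined for every interval of the
alphabet, whichever letters occur. These counts satisfy the recursion that
defines the tree, so one induction suffices
(Proposition~\ref{proposition:counts}). The maps of \cite[Subsection~3.2]{CMR23}
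preserve the counts exactly, and the embeddings follow without checking any
defining relations.

The second is the deduction of identities from the bases. In
\cite[Subsection~4.2]{CMR23} this is an induction on common suffixes, with a
separate argument for the Baxter monoid. Han and Zhang cut both sides of an
identity at first and last occurrences, and we take this idea from them, along
with the plan of testing necessity in rank $2$ and the basis in infinite rank. In
the Baxter case \cite[Theorem~3.3]{HZ21}, they match the cuts by an induction and
compare the pieces in four cases. Both steps can be replaced by the remark that
words of equal content have equal length, followed by a subtraction
(Lemma~\ref{lemma:gaps}). The same lemma gives the axiomatic ranks, with no appeal
to the hypoplactic monoid.

These comparisons of individual steps are with \cite{CMR23} and \cite{HZ21} only.
Counts closely related to ours underlie the representations in \cite{CJKM22}, but
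no matrices are needed here. Deducing a balanced identity by exchanges of adjacent
letters is a standard method; see Sapir \cite{Sap15}, where the identities
\eqref{idL} and \eqref{idR} below are called $\sigma_1$ and $\sigma_2$.

\section{Preliminaries and notation}
\label{section:preliminaries}

We fix the terminology, define the three families of monoids, and give the test
for equality in them.

\subsection{Words, identities and bases}

The empty word is $\varepsilon$, and $|w|_a$ is the number of occurrences of the
letter $a$ in the word $w$. The \emph{content} $c(w)$ is the function
$a \mapsto |w|_a$.

We work with monoid identities $u \approx v$ over a countably infinite set of
variables, so a substitution may send a variable to $\varepsilon$. An identity is
\emph{balanced} if $c(u)=c(v)$. Two identities are \emph{equivalent} if they agree
up to the names of the variables and the order of the sides. An identity is a
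\emph{consequence} of a set $\Sigma$ if its sides are joined by a sequence of
steps $p\,\sigma(u)\,q \to p\,\sigma(v)\,q$, where $p,q$ are words, $\sigma$ is a
substitution, and $u \approx v$ or $v \approx u$ lies in $\Sigma$. A \emph{basis}
of a variety is a set whose consequences are exactly the identities of the
variety. The \emph{axiomatic rank} is the least $d$ for which there is a basis
whose identities have at most $d$ variables each.

\subsection{The sylvester and \#-sylvester monoids}

Let $\aset_n=\{1<\dots<n\}$ and $\aset=\aset_\infty=\{1<2<\cdots\}$. For
$w \in \aset^*$, let $w_{\leq k}$ be the word formed by the letters of $w$ that
are at most $k$, in their original order. Define $w_{<k}$, $w_{\geq k}$ and
$w_{>k}$ likewise.

Right strict insertion reads a word from right to left, and left strict insertion
reads it from left to right. In both, the first letter read becomes the root, and
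each later letter is passed to one of the two subtrees. The resulting trees
$\psymb(w)$ and $\psymb^{\#}(w)$ are therefore empty for $w=\varepsilon$, and for
$k\in\aset$:
\begin{itemize}
\item $\psymb(wk)$ has root $k$, left subtree $\psymb(w_{\leq k})$ and right
subtree $\psymb(w_{>k})$;
\item $\psymb^{\#}(kw)$ has root $k$, left subtree $\psymb^{\#}(w_{<k})$ and right
subtree $\psymb^{\#}(w_{\geq k})$.
\end{itemize}
Write $u \equiv_\sylv v$ if $\psymb(u)=\psymb(v)$, and $u \equiv_\sylvh v$ if
$\psymb^{\#}(u)=\psymb^{\#}(v)$. These relations are congruences
\cite{HNT05,Gir12}. For $1 \leq n\leq\infty$, the corresponding quotients of
$\aset_n^*$ are the \emph{sylvester} and \emph{\#-sylvester monoids of rank $n$}.

For letters $a \leq b$, define the \emph{right} and \emph{left counts} of $w$ by
\begin{align*}
r_{ab}(w) &= |s|_b, \text{ where $s$ is the longest suffix of $w$ with no letter
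in $[a,b)$};\\
\ell_{ab}(w) &= |p|_a, \text{ where $p$ is the longest prefix of $w$ with no
letter in $(a,b]$}.
\end{align*}
Since $r_{aa}(w)=\ell_{aa}(w)=|w|_a$, either family of counts includes the
content. When $w$ has a $b$-$a$ right precedence in the sense of \cite{CMR23}, its
index is $r_{ab}(w)$.

\begin{proposition}
\label{proposition:counts}
Let $1 \leq n \leq \infty$ and $u,v \in \aset_n^*$. Then $u \equiv_\sylv v$ if and
only if $r_{ab}(u)=r_{ab}(v)$ for all $a \leq b$ in $\aset_n$. Likewise,
$u \equiv_\sylvh v$ if and only if $\ell_{ab}(u)=\ell_{ab}(v)$ for all $a \leq b$
in $\aset_n$.
\end{proposition}

\begin{proof}
The count $r_{ab}$ ignores letters outside $[a,b]$, so
\begin{equation}
\label{eq:recursion}
r_{ab}(wk)=
\begin{cases}
r_{ab}(w_{\leq k}) & \text{if } b<k,\\
r_{ab}(w_{\leq k})+1 & \text{if } b=k,\\
0 & \text{if } a \leq k<b,\\
r_{ab}(w_{>k}) & \text{if } k<a.
\end{cases}
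\end{equation}
Thus $k$ and the right counts of $w_{\leq k}$ and $w_{>k}$ determine the right
counts of $wk$.

Conversely, the right counts of $wk$ determine these data. By
\eqref{eq:recursion}, $k$ is the largest $b$ with $r_{1b}(wk)>0$. The first two
cases then give $r_{ab}(w_{\leq k})$ for $b \leq k$, and this count is $0$ for
$b>k$. The last case gives $r_{ab}(w_{>k})$ for $a>k$. For $a \leq k$, this count
is $r_{k+1,b}(w_{>k})$ if $b>k$, and is $0$ otherwise.

In the same way, $\psymb(wk)$ determines and is determined by $k$,
$\psymb(w_{\leq k})$ and $\psymb(w_{>k})$. Only $\varepsilon$ has an empty tree,
and only $\varepsilon$ has all its counts zero. The first statement follows by
induction on length.

For the second we may take $n$ finite, since any two words and two letters lie in
some finite alphabet. Put $a^\dagger=n+1-a$, and let $w^\dagger$ be the reverse of
$w$ with each letter $a$ replaced by $a^\dagger$. Then $\psymb^{\#}(w^\dagger)$ is
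the mirror image of $\psymb(w)$, relabelled by $\dagger$, and
$\ell_{b^\dagger a^\dagger}(w^\dagger)=r_{ab}(w)$. So the second statement follows
from the first.
\end{proof}

\subsection{The Baxter monoid}

Write $u \equiv_\baxt v$ if both $u \equiv_\sylv v$ and $u \equiv_\sylvh v$, that
is, if $u$ and $v$ give the same pair of trees \cite{Gir12}. The quotient of
$\aset_n^*$ by this congruence is the \emph{Baxter monoid of rank $n$}.

From now on, $\M$ is any one of $\sylv$, $\sylvh$ and $\baxt$, and
$\M_n=\aset_n^*/{\equiv_\M}$. Thus
$\M_2 \subseteq \M_3 \subseteq \dots \subseteq \M_\infty = \M$. By
Proposition~\ref{proposition:counts}, two words are $\equiv_\M$-related exactly
when they have the same right counts (for $\sylv$), the same left counts (for
$\sylvh$), or both (for $\baxt$).

\section{Embeddings}
\label{section:embeddings}

In this section we show that each count can be read in rank $2$. For $a<b$, we use
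the homomorphism $\varphi_{ab}\colon \aset^* \to \aset_2^*$ of
\cite[Subsection~3.2]{CMR23}, given on letters by
\[
a \mapsto 1, \qquad b \mapsto 2, \qquad k \mapsto 21 \ \text{ if } a<k<b,
\qquad k \mapsto \varepsilon \ \text{ if } k \notin [a,b].
\]

\begin{theorem}
\label{theorem:embedding}
For $2 \leq n \leq \infty$, the maps $\varphi_{ab}$, with $a<b$ in $\aset_n$,
induce an embedding of $\M_n$ into $\prod_{a<b} \M_2$.
\end{theorem}

\begin{proof}
Under $\varphi_{ab}$, the image of each letter of $[a,b)$ ends with $1$, and the
image of each letter of $(a,b]$ begins with $2$. Hence
\[
r_{12}(\varphi_{ab}(w))=r_{ab}(w)
\quad\text{and}\quad
\ell_{12}(\varphi_{ab}(w))=\ell_{ab}(w).
\]
The content of $w$ determines the content of every $\varphi_{ab}(w)$. Conversely,
the content of $\varphi_{a,a+1}(w)$ gives $|w|_a$ and $|w|_{a+1}$. Over $\aset_2$,
the only counts besides the content are $r_{12}$ and $\ell_{12}$. So
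Proposition~\ref{proposition:counts} shows that, for $u,v \in \aset_n^*$,
\[
u \equiv_\M v \iff
\varphi_{ab}(u) \equiv_\M \varphi_{ab}(v) \text{ for all $a<b$ in $\aset_n$}.
\]
In other words, the homomorphism $\aset_n^* \to \prod_{a<b}\M_2$ has kernel
$\equiv_\M$.
\end{proof}

\section{Identities and bases}
\label{section:identities}

We now describe the identities of $\M_n$, give a basis for them, and determine the
axiomatic rank. All three follow from one factorization of the sides of an
identity.

\subsection{Characterization of the identities and finite bases}

For variables $x,y$ of a word $u$, let $o_{x \leftarrow y}(u)$ be the number of
occurrences of $y$ to the right of the last $x$, and let $o_{y \rightarrow x}(u)$
be the number to the left of the first $x$. Call an identity $u \approx v$
\emph{admissible} for $\M$ if it is balanced and, for all its variables $x,y$,
\begin{align*}
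o_{x \leftarrow y}(u)&=o_{x \leftarrow y}(v)
&&\text{when $\M$ is $\sylv$ or $\baxt$},\\
o_{y \rightarrow x}(u)&=o_{y \rightarrow x}(v)
&&\text{when $\M$ is $\sylvh$ or $\baxt$}.
\end{align*}
The \emph{pinned} occurrences in a word are the last occurrences of its variables
if $\M=\sylv$, the first occurrences if $\M=\sylvh$, and both if $\M=\baxt$. Write
\[
u=u_0\,x_1\,u_1 \cdots x_k\,u_k,
\]
where $x_1,\dots,x_k$ are the pinned occurrences. The possibly empty words
$u_0,\dots,u_k$ are the \emph{gaps} of $u$.

\begin{lemma}
\label{lemma:gaps}
If $u \approx v$ is admissible, then $v=v_0\,x_1\,v_1 \cdots x_k\,v_k$, where
$c(v_i)=c(u_i)$ for every $i$.
\end{lemma}

\begin{proof}
Suppose that $u=pxq$ displays a pinned last occurrence of $x$, and write $v=p'xq'$
at the last $x$ of $v$. Admissibility gives $c(q)=c(q')$. As $c(u)=c(v)$, we also
have $c(p)=c(p')$, and in particular $p$ and $p'$ have the same length. The case
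of a pinned first occurrence is symmetric. Hence each $x_i$ stands at the same
position in $v$ as in $u$, after a prefix of the same content. Taking differences
of the contents of successive prefixes, ending with the whole words, gives
$c(v_i)=c(u_i)$.
\end{proof}

Consider the following identities, labelled as in \cite{CMR23}:
\begin{align}
xy\;zxty &\approx yx\;zxty, \tag{L}\label{idL}\\
xzyt\;xy &\approx xzyt\;yx, \tag{R}\label{idR}\\
xzyt\;xy\;rxsy &\approx xzyt\;yx\;rxsy, \tag{O}\label{idO}\\
xzyt\;xy\;rysx &\approx xzyt\;yx\;rysx. \tag{E}\label{idE}
\end{align}
Put $\basis_\sylv=\{\eqref{idL}\}$, $\basis_\sylvh=\{\eqref{idR}\}$ and
$\basis_\baxt=\{\eqref{idO},\eqref{idE}\}$.

\begin{theorem}
\label{theorem:identities}
Let $2 \leq n \leq \infty$. The following are equivalent for an identity
$u \approx v$:
\begin{enumerate}
\item $\M_n$ satisfies $u \approx v$;
\item $u \approx v$ is admissible for $\M$;
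\item $u \approx v$ is a consequence of $\basis_\M$.
\end{enumerate}
In particular, all the monoids $\M_n$ with $2 \leq n \leq \infty$ generate the
same variety $\V_\M$, and $\basis_\M$ is a basis for it.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Given distinct variables $x,y$, let $\psi$ send $x$ to $1$,
$y$ to $2$, and all other variables to $\varepsilon$. Then
$\psi(u) \equiv_\M \psi(v)$. Comparing contents gives $|u|_x=|v|_x$, so the
identity is balanced. If $x$ and $y$ occur in it, then
$o_{x \leftarrow y}(u)=r_{12}(\psi(u))$ and
$o_{x \rightarrow y}(u)=\ell_{12}(\psi(u))$, and likewise for $v$. So
Proposition~\ref{proposition:counts} gives the required equalities. Those with
$x=y$ are trivial.

(2)$\Rightarrow$(3). By Lemma~\ref{lemma:gaps}, $v$ is obtained from $u$ by
repeatedly exchanging two distinct adjacent letters $x,y$ inside a gap. These
exchanges do not move the pinned occurrences, and each is an application of
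$\basis_\M$, as follows. If $\M=\sylv$, the last $x$ and the last $y$ lie to the
right of the gap. Choosing the names so that they come in this order, we can apply
\eqref{idL} in one direction or the other. The case $\M=\sylvh$ is symmetric, with
\eqref{idR}. If $\M=\baxt$, the first occurrences of $x$ and $y$ lie to the left
of the gap and the last occurrences to its right. Choose the names so that the
first $x$ precedes the first $y$. Then \eqref{idO} or \eqref{idE} applies,
according as the last $x$ precedes or follows the last $y$.

(3)$\Rightarrow$(1). It is enough to show that $\M_n$ satisfies $\basis_\M$.
Substituting words over $\aset_n$ into \eqref{idL}, \eqref{idO} or \eqref{idE}
gives a pair $fpqg$, $fqpg$ in which every letter of $pq$ occurs in $g$. Let
$a \leq b$. If $g$ has a letter in $[a,b)$, then $r_{ab}$ takes the value
$r_{ab}(g)$ on both words. If not, then neither does $pqg$, and $r_{ab}$ takes the
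value $r_{ab}(f)+|pqg|_b$ on both. So the two words have the same right counts.
Symmetrically, substituting into \eqref{idR}, \eqref{idO} or \eqref{idE} gives two
words with the same left counts. Proposition~\ref{proposition:counts} completes
the proof.
\end{proof}

\begin{example}
For $\baxt$, the pinned occurrences of
$u=\underline{x}\,\underline{y}\,xyy\,\underline{z}\,yx\,\underline{y}\,\underline{x}$
are the underlined ones. The words $v$ for which $\baxt$ satisfies $u \approx v$
are the six obtained by rearranging the gaps $xyy$ and $yx$.
\end{example}

Admissibility can be tested by counting letters, so the identity checking problem
for each $\M_n$ is solvable in polynomial time.

\subsection{The axiomatic rank}

The lower bound comes from counting the occurrences of $x$ and $y$ in the basis
identities, as in \cite[Proposition~4.23]{CMR23}. Lemma~\ref{lemma:gaps} lets one
argument cover all four identities.

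\begin{theorem}
\label{theorem:rank}
The varieties $\V_\sylv$ and $\V_\sylvh$ have axiomatic rank $4$, and $\V_\baxt$
has axiomatic rank $6$. Every basis for $\V_\M$ attaining this bound contains, up
to equivalence, each identity of $\basis_\M$.
\end{theorem}

\begin{proof}
Let $m=3$ if $\M=\baxt$, and $m=2$ otherwise. Each identity $w \approx w'$ of
$\basis_\M$ has $2m$ variables, which gives the upper bound. In $w$, the variables
$x$ and $y$ occur $m$ times each, and they fill the first and last positions. The
other variables occur once each, and no two of them are adjacent. The only
non-empty gap of $w$ is $xy$. So, by Theorem~\ref{theorem:identities} and
Lemma~\ref{lemma:gaps}, $w'$ is the only word other than $w$ that forms an
identity of $\M$ with $w$.

Let $\Sigma$ be any basis for $\V_\M$. In a deduction of $w \approx w'$ from
$\Sigma$, the first step that changes $w$ must therefore have the form
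\[
w=p\,\sigma(u)\,q \;\to\; p\,\sigma(v)\,q=w',
\]
where $u \approx v$ or $v \approx u$ is in $\Sigma$. Delete from $u \approx v$ the
variables that $\sigma$ sends to $\varepsilon$. The result
$\bar u \approx \bar v$ still holds in $\M$, and $\bar u \neq \bar v$. By
Lemma~\ref{lemma:gaps}, some gap of $\bar u$ contains two distinct variables $g$
and $h$. Counting their pinned occurrences too, each occurs at least $m$ times in
$\bar u$.

The non-empty words $\sigma(g)$ and $\sigma(h)$ are thus repeated in $w$, so they
contain only $x$ and $y$. Since $|w|_x=|w|_y=m$, they are the single letters $x$
and $y$, in some order, and they account for every $x$ and $y$ in $w$. It follows
that $p=q=\varepsilon$. Every other variable of $\bar u$ is sent to a non-empty
factor of $w$ avoiding $x$ and $y$, that is, to a single letter occurring once in
$w$. So $\sigma$ merely renames the variables, and $\bar u \approx \bar v$ is
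equivalent to $w \approx w'$. Hence $u \approx v$ has at least $2m$ variables. If
it has exactly $2m$, then nothing was deleted, and $u \approx v$ is itself
equivalent to $w \approx w'$.
\end{proof}

\end{document}
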